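\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Amax}{A^{\rm max}}
\newcommand{\Aker}{A^{\rm ker}}
\newcommand{\Geq}{G^{\rm equiv}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\step}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\noindent
{\Large\bf A SHORT PROOF OF THE GROUP CLASSIFICATION\\[2mm]
OF NONLINEAR SCHR\"ODINGER EQUATIONS}

\vspace{3ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short self-contained proof of the Nikitin--Popovych group classification
of the equations $i\psi_t+\Delta\psi+F(\psi,\psi^*)=0$ in any space dimension.
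It rests on one alternative. Either the $\psi$-components of all symmetries are proportional,
and a change of variable reduces the problem to two scalar equations,
or they are not, and one commutator confines a nonlinear $F$ to two families.
\end{abstract}

\section{Introduction}

Nonlinear Schr\"odinger equations describe waves in optics, plasmas and condensates,
and their Lie symmetries are a standard source of reductions and exact solutions.
This paper concerns the group classification of the class
\begin{equation}\label{nls}
i\psi_t+\Delta\psi+F(\psi,\psi^*)=0,
\end{equation}
where $\psi$ is a complex function of $t\in\R$ and $x\in\R^n$, $n\geqslant1$,
and $F$ is any smooth complex function.
We write $\psi=u+iv=\rho e^{i\varphi}$, $r=\ln\rho$ and $L=i\p_t+\Delta$.
A star denotes conjugation, a prime denotes $d/dt$, and subscripts of functions denote derivatives.
Repeated indices $a,b$ are summed over $1,\dots,n$.

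The class contains the free equation, whose symmetries were found by Niederer~\cite{Nie},
the equations with power nonlinearities, and the logarithmic equation of~\cite{BM}.
Its complete classification is due to Nikitin and Popovych~\cite{NP}.
They freeze $t$ and $x$ in the classifying condition and branch according to the number $k$
of independent equations for $F$ obtained in this way, a method now called furcate splitting~\cite{KP}.
For $k=2$ they need a lemma giving normal forms and compatibility conditions for pairs of such equations,
and then split two $3\times3$ determinants. For $k=3$ they need another lemma.
Both lemmas are stated without proof.
A second route~\cite{NW,N1} treats~\eqref{nls} as a reaction--diffusion system.
In~\cite{N1} one lists the relevant algebras of affine vector fields of dimensions one to four,
then their realizations by operators depending on $t$ and $x$,
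and solves the classifying equations for each realization.
The algebraic method of~\cite{PKE,KP} has been applied to the subclass $F=f(\rho)\psi$ with potentials added.

We keep from~\cite{NP} the idea of freezing $t$ and $x$, and from~\cite{N1} the use of
commutators of affine vector fields on the $\psi$-plane.
The simplification comes from asking only whether the frozen $\psi$-components of the symmetries
are all proportional over $\CC$.
If they are, a single coordinate, $\psi$ or $\ln\psi$, straightens them simultaneously.
The problem then becomes the two scalar equations~\eqref{two} below, which give 17 of the 19 nonlinear cases.
If they are not, a commutator is a translation, and two derivatives of the classifying condition give the other two cases.
No list of subalgebras, normal forms of systems or determinants is needed,
and the only result we quote is the infinitesimal invariance criterion.

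\section{Kernel of main groups and equivalence group}

Fix an open box $V$ in the $(t,x)$-space and a connected open set $U\subset\CC$ on which $F$ is smooth.
The maximal Lie invariance algebra $\Amax$ consists of the operators
\[
Q=\tau\p_t+\xi^a\p_a+\eta\p_\psi+\eta^*\p_{\psi^*}\qquad(\tau,\ \xi^a\ \text{real})
\]
on $V\times U$ that satisfy the infinitesimal invariance criterion~\cite{Olv} for~\eqref{nls} and its conjugate.
The following determining equations are those of~\cite{NP}; we include their derivation.

\begin{lemma}
$Q\in\Amax$ if and only if
\begin{gather}
\begin{aligned}
&\tau=\tau(t),\qquad \xi^a=\tfrac12\tau'x_a+\kappa_{ab}x_b+\chi^a(t),\qquad \eta=\alpha\psi+\beta(t,x),\\
&\alpha=\tfrac i8\tau''|x|^2+\tfrac i2\chi'\cdot x+\zeta(t),
\end{aligned}\label{form}
\end{gather}
where $\kappa$ is a constant real skew matrix, $\chi$ is real, $\beta$ and $\zeta$ are complex, and
\begin{equation}\label{cc}
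\eta F_\psi+\eta^*F_{\psi^*}+(\tau'-\alpha)F+\psi L\alpha+L\beta=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathrm D_t$, $\mathrm D_a$ be the total derivatives and $\mathrm L=i\mathrm D_t+\mathrm D_a\mathrm D_a$.
The criterion requires that
\[
\mathrm L\eta-\psi_t\mathrm L\tau-\psi_b\mathrm L\xi^b-2\psi_{ta}\mathrm D_a\tau-2\psi_{ab}\mathrm D_a\xi^b
+\eta F_\psi+\eta^*F_{\psi^*}=0
\]
identically after $\psi_t$ and $\psi^*_t$ are eliminated by~\eqref{nls}.
The coefficient of $\psi_{ta}$ gives $\mathrm D_a\tau=0$, so $\tau=\tau(t)$.
For any $h(t,x,\psi,\psi^*)$, the only second-order term left in $\mathrm Lh$ is $2h_{\psi^*}\Delta\psi^*$.
The coefficient of $\Delta\psi^*$ therefore gives $\eta_{\psi^*}=\psi_b\xi^b_{\psi^*}$.
Thus $\eta_{\psi^*}=\xi^b_{\psi^*}=0$, and $\xi^b_\psi=0$ because $\xi^b$ is real. What remains is
\begin{gather*}
(\tau'\Delta\psi-2\xi^b_a\psi_{ab})+\eta_{\psi\psi}\psi_a\psi_a+(2\eta_{\psi b}-L\xi^b)\psi_b\\
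\qquad{}+\bigl(\eta F_\psi+\eta^*F_{\psi^*}+(\tau'-\eta_\psi)F+L\eta\bigr)=0,
\end{gather*}
and the four summands must vanish separately.
The first says that $\xi-\frac12\tau'x$ is a Euclidean Killing field $\kappa(t)x+\chi(t)$.
The second gives $\eta=\alpha(t,x)\psi+\beta(t,x)$.
The third gives $2\nabla\alpha=i\xi_t$, which forces $\kappa'=0$ and determines $\alpha$.
The fourth is~\eqref{cc}.
\end{proof}

Three consequences of~\eqref{form} will be used repeatedly:
$\Re\alpha$ is independent of $x$; $L\alpha=i(\alpha_t+\frac n4\tau'')$; and
\begin{equation}\label{real}
\text{if $\alpha$ is real or independent of $x$, then }\tau''=0,\ \chi'=0,\ \alpha=\zeta(t).
\end{equation}
Since $F$, $F_\psi$ and $F_{\psi^*}$ can be prescribed arbitrarily at a point,
\eqref{cc} holds for all $F$ exactly when $\eta=0$ and $\tau'=0$. This gives the kernel.

\begin{proposition}
The symmetries common to all equations~\eqref{nls} form the algebra
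\[
\Aker=\langle\p_t,\ \p_a,\ J_{ab}=x_a\p_b-x_b\p_a\rangle .
\]
A symmetry is determined modulo $\Aker$ by $\tau'$ and $\eta$.
\end{proposition}

The class is preserved by the group $\Geq$ of transformations
\begin{equation}\label{equiv}
\tilde t=k^2t,\quad \tilde x=kx,\quad \tilde\psi=\nu_1\psi+\nu_0,\quad \tilde F=k^{-2}\nu_1F,
\end{equation}
where $k\in\R$, $\nu_0,\nu_1\in\CC$ and $k\nu_1\ne0$. They send $\eta$ to $\nu_1\eta$ and do not change $\alpha$.

We also use two kinds of conditional equivalence transformations. For $c\in\CC$, the first is
\begin{equation}\label{T1}
\psi=\tilde\psi+i\phi_c,\qquad \phi_c=t\Re c-\tfrac1{2n}|x|^2\Im c .
\end{equation}
Since $L(i\phi_c)=-c$, it subtracts $c$ from any $F$ that depends only on $u$.
Note that the real solutions of $L(i\theta)=-c$ are the sums of $\phi_c$ and a harmonic function of $x$.

For the second kind, put
\begin{equation}\label{wH}
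(w,H)=(\psi,F)\qquad\text{or}\qquad(w,H)=(\ln\psi,F/\psi).
\end{equation}
In both cases the substitution
\begin{equation}\label{T2}
w=\tilde w+\phi(t)\quad\text{replaces}\quad H(w)\quad\text{by}\quad H(w+\phi)+i\phi'.
\end{equation}
We apply it only when the result is independent of $t$.
For example, if $H$ is affine in $(w,w^*)$, a solution of the linear equation $i\phi'+H(\phi)=0$
removes the constant term of $H$.

\section{Result of classification}

The operators in the tables are built from
\begin{gather*}
I=\rho\p_\rho,\qquad M=\p_\varphi,\qquad D=t\p_t+\tfrac12x_a\p_a,\qquad G_a=t\p_a+\tfrac12x_aM,\\
G_a^\delta=e^{\delta t}(\p_a+\tfrac12\delta x_aM),\qquad
\Pi=t^2\p_t+tx_a\p_a-\tfrac n2tI+\tfrac14|x|^2M .
\end{gather*}
The constants $\gamma,\gamma_j,\delta,\delta_j$ are real, and the rows are numbered as in~\cite{NP}.
As usual, the formulas for $F$ are local.
They hold near each point of $U$, apart from $\psi=0$ in the rows involving $\rho$ or $\varphi$
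and the line $u=0$ in rows 2.3 and 2.4.
Transformations \eqref{T1} and~\eqref{T2} are applied only to explicit elementary functions,
continued by the same formulas.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $\Amax\ne\Aker$, then transformations \eqref{equiv}, \eqref{T1} and \eqref{T2}
reduce the equation to a row of Table~1 or~2 whose operators, together with $\Aker$, span its maximal algebra.
\item[\rm(ii)] The operators in each row are symmetries. Together with $\Aker$ they span $\Amax$,
except when an equation from Table~1 reduces to one from Table~2.
\item[\rm(iii)] With these exceptions removed from Table~1, equations from different rows are $\Geq$-inequivalent.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\noindent{\bf Table 1.} Extensions with an arbitrary smooth complex function $f(\Omega)$.
In row 1.6, $\theta(x)$ runs through the real solutions of $\Delta\theta=\delta_2\theta$.
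\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|l|}
\hline
 & $F$ & $\Omega$ & Extension operators\\ \hline
1.1 & $f(\Omega)\rho^{\gamma_1}e^{\gamma_2\varphi}\psi$, \ $(\gamma_1,\gamma_2)\ne(0,0)$
 & $\rho^{\gamma_2}e^{-\gamma_1\varphi}$ & $(\gamma_1^2+\gamma_2^2)D-\gamma_1I-\gamma_2M$\\ \hline
1.2 & $(f(\Omega)+(\gamma-i)\delta\ln\rho)\psi$ & $\rho^\gamma e^{-\varphi}$ & $e^{\delta t}(I+\gamma M)$\\ \hline
1.3 & $(f(\Omega)+\delta\varphi)\psi$, \ $\delta\ne0$ & $\rho$ & $e^{\delta t}M$, \ $G_a^\delta$\\ \hline
1.4 & $f(\Omega)\psi$ & $\rho$ & $M$, \ $G_a$\\ \hline
1.5 & $f(\Omega)e^{i\psi}$ & $u$ & $D+\p_v$\\ \hline
1.6 & $f(\Omega)+i(\delta_1+i\delta_2)\psi$ & $u$ & $e^{-\delta_1t}\theta(x)\p_v$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\noindent{\bf Table 2.} Extensions without arbitrary functions in $F$.
Here $\sigma\in\CC\setminus\{0\}$, $\beta(t,x)$ runs through the solutions of the equation itself,
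and $\theta(x)$ through the real harmonic functions.
The scaling in~\eqref{equiv} makes $|\sigma|=1$ in rows 2.3--2.8,
and makes any one nonzero $\delta_j$ equal to $\pm1$ in rows 2.9--2.15.
\begin{center}\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|}
\hline
 & $F$ & Extension operators\\ \hline
2.1 & $0$ & $G_a$, \ $I$, \ $M$, \ $D$, \ $\Pi$, \ $\beta\p_\psi+\beta^*\p_{\psi^*}$\\ \hline
2.2 & $\gamma\psi+\psi^*$ & $I$, \ $\beta\p_\psi+\beta^*\p_{\psi^*}$\\ \hline
2.3 & $\sigma|u|^\gamma$, \ $\gamma\ne0,1$ & $I+(1-\gamma)D$, \ $\theta\p_v$\\ \hline
2.4 & $\sigma\ln|u|$ & $I+D+(t\Re\sigma-\frac1{2n}|x|^2\Im\sigma)\p_v$, \ $\theta\p_v$\\ \hline
2.5 & $\sigma e^u$ & $D-\p_u$, \ $\theta\p_v$\\ \hline
2.6 & $\sigma\rho^{\gamma_1}e^{\gamma_2\varphi}\psi$, \ $\gamma_2\ne0$ & $M-\gamma_2D$, \ $\gamma_2I-\gamma_1M$\\ \hline
2.7 & $\sigma\rho^\gamma\psi$, \ $\gamma\ne0,\frac4n$ & $G_a$, \ $M$, \ $I-\gamma D$\\ \hline
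2.8 & $\sigma\rho^{4/n}\psi$ & $G_a$, \ $M$, \ $I-\frac4nD$, \ $\Pi$\\ \hline
\multicolumn{3}{|c|}{Rows 2.9--2.15: \ $F=\bigl(-(\delta_1+i\delta_2)\ln\rho+(\delta_3-i\delta_4)\varphi\bigr)\psi$, \ \
$Z[y]=\delta_4yI+(y'-\delta_2y)M$,}\\
\multicolumn{3}{|c|}{$\Lambda=(\delta_2-\delta_3)^2-4\delta_1\delta_4$, \ \ $\lambda=\frac12(\delta_2+\delta_3)$, \ \
$\nu=\frac12\sqrt{|\Lambda|}$}\\ \hline
2.9 & $\delta_4=0$, \ $\delta_3\ne0$, \ $\delta_2\ne\delta_3$
 & $e^{\delta_3t}M$, \ $G_a^{\delta_3}$, \ $e^{\delta_2t}(I-\frac{\delta_1}{\delta_2-\delta_3}M)$\\ \hline
2.10 & $\delta_4=0$, \ $\delta_2=\delta_3\ne0$
 & $e^{\delta_3t}M$, \ $G_a^{\delta_3}$, \ $e^{\delta_2t}(I-\delta_1tM)$\\ \hline
2.11 & $\delta_4=\delta_3=0$, \ $\delta_2\ne0$ & $M$, \ $G_a$, \ $e^{\delta_2t}(\delta_2I-\delta_1M)$\\ \hline
2.12 & $\delta_4=\delta_3=\delta_2=0$, \ $\delta_1\ne0$ & $M$, \ $G_a$, \ $I-\delta_1tM$\\ \hline
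2.13 & $\delta_4\ne0$, \ $\Lambda>0$ & $Z[e^{(\lambda-\nu)t}]$, \ $Z[e^{(\lambda+\nu)t}]$\\ \hline
2.14 & $\delta_4\ne0$, \ $\Lambda<0$ & $Z[e^{\lambda t}\cos\nu t]$, \ $Z[e^{\lambda t}\sin\nu t]$\\ \hline
2.15 & $\delta_4\ne0$, \ $\Lambda=0$ & $Z[e^{\lambda t}]$, \ $Z[te^{\lambda t}]$\\ \hline
\end{tabular}
\end{center}
\end{table}

The tables agree with those of~\cite{NP} except for a misprint there, repeated in~\cite{N2}:
in row 2.4 the term $t\Re\sigma$ is printed with the opposite sign.
Our sign agrees with the real form of this operator in~\cite[Table~2, item~8]{N1}.

\section{Result of classification of the subclass {\boldmath$F=f(|\psi|)\psi$}}

For Galilei-invariant equations the classification takes the following form, also stated in~\cite{NP}.

\begin{theorem}\label{sub}
The symmetries common to all equations $i\psi_t+\Delta\psi+f(\rho)\psi=0$ form the extended Galilei algebra
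$\mathfrak g=\langle\p_t,\p_a,J_{ab},G_a,M\rangle$.
Up to point transformations, the equations with a larger algebra, and their additional operators, are:
\begin{enumerate}
\item $f=\sigma\rho^\gamma$, \ $|\sigma|=1$, \ $\gamma\ne0,\frac4n$: \quad $I-\gamma D$;
\item $f=\sigma\rho^{4/n}$, \ $|\sigma|=1$: \quad $I-\frac4nD$, \ $\Pi$;
\item $f=-(\delta_1+i\delta_2)\ln\rho$, \ $\delta_2=\pm1$: \quad $e^{\delta_2t}(\delta_2I-\delta_1M)$;
\item $f=-\delta_1\ln\rho$, \ $\delta_1=\pm1$: \quad $I-\delta_1tM$;
\item $f=0$: \quad $I$, \ $D$, \ $\Pi$, \ $\beta\p_\psi+\beta^*\p_{\psi^*}$ with $L\beta=0$.
\end{enumerate}
No local point transformation relates equations from different items.
\end{theorem}

Within one item, different parameter values can be equivalent:
the time reversal $t\mapsto-t$, $\psi\mapsto\psi^*$ replaces $f$ by $f^*$.

\section{Proof of the result of classification}

\step{Linear case.}
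Let $F=\sigma_1\psi+\sigma_2\psi^*+\sigma_0$, and remove $\sigma_0$ by~\eqref{T2}.

If $\sigma_2=0$, the substitution $\psi=e^{i\sigma_1t}\tilde\psi$ gives $F=0$, and \eqref{cc} becomes $L\alpha=L\beta=0$.
The equation $L\alpha=0$ means $\tau'''=0$, $\chi''=0$, $\zeta'=-\frac n4\tau''$, that is,
\begin{equation}\label{free}
\tau'=2k_1t+k_2,\qquad \alpha=k_1\bigl(\tfrac i4|x|^2-\tfrac n2t\bigr)+k_3+ik_4+\tfrac i2l_ax_a
\end{equation}
with real constants $k_j$, $l_a$. This is the operator $k_1\Pi+k_2D+k_3I+k_4M+l_aG_a$, so we obtain row 2.1.

If $\sigma_2\ne0$, the substitution $\psi=e^{-t\Im\sigma_1}\tilde\psi$ makes $\sigma_1$ real, and \eqref{equiv} makes $\sigma_2=1$.
The coefficient of $\psi^*$ in~\eqref{cc} gives $\tau'=\alpha-\alpha^*$, so $\tau'=0$ and $\alpha$ is real.
The coefficient of $\psi$ gives $L\alpha=0$, so $\alpha$ is constant by~\eqref{real}.
The remaining terms say that $\beta$ solves the equation. This is row 2.2.

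\medskip
From now on $F$ is not of this form.
Freezing $(t,x)$ in the component $\eta$ of a symmetry gives an element of $W=\CC\psi+\CC$, which we call a \emph{value}.
Let $S\subset W$ be the real span of all values of all symmetries.
If $S=0$, then \eqref{cc} gives $\tau'=0$ and $\Amax=\Aker$. So assume $S\ne0$.

\step{Proportional values.}
Suppose that $S\subset\CC p$ for some $p\in W$.
After a shift of $\psi$ we may take $p=1$ or $p=\psi$, and every symmetry has $\eta=m(t,x)p$.
If $p=1$, then $\alpha=0$ and $m=\beta$. If $p=\psi$, then $m=\alpha$ and $\beta=0$, and we omit the point $\psi=0$.
We identify $S$ with a real subspace of $\CC$.

Take $(w,H)$ from~\eqref{wH} with $H=F/p$, and let $\p_s=s\p_w+s^*\p_{w^*}$ be the derivative in the direction $s\in\CC$.
For both choices of $p$, condition~\eqref{cc} divided by $p$ reads
\[
\p_mH+\tau'H+Lm=0 .
\]
Hence $\p_sH\in\R H+\CC$ for every $s\in S$. Since $H$ is not constant,
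there are unique real-linear maps $\ell\colon S\to\R$ and $c\colon S\to\CC$ with
\begin{equation}\label{dH}
\p_sH=\ell(s)H+c(s),\qquad s\in S .
\end{equation}
For functions $m$ with values in $S$, the classifying condition is now \emph{equivalent} to
\begin{equation}\label{two}
\tau'=-\ell(m),\qquad Lm+c(m)=0 .
\end{equation}
We solve \eqref{dH} for $H$ and \eqref{two} for the symmetries, according to whether $\dim S$ is 1 or~2 and whether $\ell$ vanishes.

\step{$\dim S=1$, $\ell\ne0$.}
Write $S=\R s$ and $m=\mu s$ with $\mu$ real.
By~\eqref{two}, $\mu=-\tau'/\ell(s)$ is independent of $x$, and hence so is $\alpha$.
By~\eqref{real}, $\tau''=0$, so $\mu$ is constant. As $\mu\ne0$ for some symmetry, $c=0$.
Thus $\p_sH=\ell(s)H$, and there is exactly one additional operator up to a factor.

For $p=\psi$, rescale $s=\gamma_1+i\gamma_2$ so that $\ell(s)=|s|^2$. Integration gives row 1.1.
For $p=1$, rescale $s$ so that $\ell(s)=-1$, and multiply $\psi$ by a constant so that $s=i$.
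Then $F_v=-F$, which is row 1.5.

\step{$\dim S=1$, $\ell=0$.}
Again let $m=\mu s$, and write $c(s)=-s(\varepsilon+i\delta)$ with $\varepsilon,\delta$ real.
Equations \eqref{dH} and~\eqref{two} become
\[
\p_sH=-s(\varepsilon+i\delta),\qquad \tau'=0,\qquad \mu_t=\delta\mu,\qquad \Delta\mu=\varepsilon\mu .
\]
For $p=1$ we may assume $s=i$, and we obtain row 1.6 with $\delta_1=-\delta$, $\delta_2=\varepsilon$.

For $p=\psi$, the function $\mu s=\zeta+\frac i2\chi'\cdot x$ is affine in $x$, so $\varepsilon=0$.
Rescale $s$ to $1+i\gamma$ or to $i$.
In the first case $\p_sH=(\gamma-i)\delta$, and $\mu=\Re\zeta$ is a constant multiple of $e^{\delta t}$. This is row 1.2.
In the second case $H_\varphi=\delta$, and $\mu$ is $e^{\delta t}$ times any real affine function of $x$.
This is row 1.3 or 1.4.

\step{$\dim S=2$, $\ell=0$.}
Now \eqref{dH} says that $H=c(w)+{\rm const}$. Since $F$ is nonlinear, $p=\psi$ and $c\ne0$.
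Remove the constant by~\eqref{T2} and write $H=-(\delta_1+i\delta_2)r+(\delta_3-i\delta_4)\varphi$.
Equations~\eqref{two} give $\tau'=0$ and $im_t+c(m)=0$, where $m=\zeta^1+i\zeta^2+\frac i2\chi'\cdot x$ with real $\zeta^j(t)$.
In components,
\[
\zeta^1_t=\delta_2\zeta^1+\delta_4\zeta^2,\qquad \zeta^2_t=-\delta_1\zeta^1+\delta_3\zeta^2,\qquad
\delta_4\chi'=0,\qquad \chi''=\delta_3\chi' .
\]
For $\delta_4=0$ this system is triangular, and its solutions are listed in rows 2.9--2.12.
For $\delta_4\ne0$ we have $\chi'=0$, $\zeta^1=\delta_4y$ and $\zeta^2=y'-\delta_2y$, where
\[
y''-(\delta_2+\delta_3)y'+(\delta_2\delta_3+\delta_1\delta_4)y=0 .
\]
The discriminant of this equation is $\Lambda$, and we obtain rows 2.13--2.15.

\step{$\dim S=2$, $\ell\ne0$.}
Equality of mixed derivatives in~\eqref{dH} gives $\ell(1)c(i)=\ell(i)c(1)$.
So $c=-c_0\ell$ for some $c_0\in\CC$, and \eqref{dH}, \eqref{two} become
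\[
H=\sigma e^{\ell(w)}+c_0\quad(\sigma\ne0),\qquad \tau'=-\ell(m),\qquad Lm=-c_0\tau' .
\]
For $p=1$, multiply $\psi$ by a constant so that $\ell(w)=u$, and remove $c_0$ by~\eqref{T1}.
By~\eqref{real}, $\tau'$ is constant. Thus $m=-\tau'+i\theta$ with $\theta$ real and $L\theta=0$, which is row 2.5.

For $p=\psi$, write $\ell(w)=\gamma_1r+\gamma_2\varphi$. The last equation reads $m_t+\frac n4\tau''=ic_0\tau'$.
Its $|x|^2$-term gives $\tau'''=0$, and applying $\ell$ to it gives
\[
\bigl(\tfrac n4\gamma_1-1\bigr)\tau''=\ell(ic_0)\,\tau' .
\]
Since $S=\CC$ and $\ell\ne0$, the polynomial $\tau'$ is nonzero for some symmetry.
Its leading coefficient shows that $\ell(ic_0)=0$.
Hence \eqref{T2} with $\phi=ic_0t$ removes $c_0$.
Now $Lm=0$, so $\tau'$ and $m$ are given by~\eqref{free}, and the condition $\tau'=-\ell(m)$ becomes
\[
\gamma_2k_1=0,\qquad \gamma_2l_a=0,\qquad (n\gamma_1-4)k_1=0,\qquad k_2+\gamma_1k_3+\gamma_2k_4=0 .
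\]
This gives rows 2.6--2.8.

\step{Nonproportional values.}
Suppose that two values $p,q$ are linearly independent over $\CC$.
The operators $X_p=p\p_\psi+p^*\p_{\psi^*}$ and $X_q$ map $W$ into itself.
By~\eqref{cc}, each of them multiplies $F$ by a constant modulo $W$.
Hence $[X_p,X_q]F\in W$.
But $[X_p,X_q]=X_z$, where $z=pq_\psi-qp_\psi$ is a nonzero constant.
Multiplying $\psi$ by a constant, we make $z=i$, and so
\[
F_v=d_1\psi+d_0,\qquad d_0,d_1\in\CC .
\]
Put $g=F_{\psi^*}$. Then $g_v=0$ and $F_v=i(F_\psi-g)$.
Differentiating~\eqref{cc} with respect to $\psi^*$ and to $v$, we obtain for every symmetry
\begin{gather}
(\Re\eta)\,g_u+(\tau'-2i\Im\alpha)\,g=0,\label{A}\\
d_1\eta+\tau'(d_1\psi+d_0)+iL\alpha=2(\Im\alpha)\,g .\label{B}
\end{gather}

The $v$-derivative of~\eqref{B} is $id_1(\alpha+\tau')=0$.
If $d_1\ne0$, then $\alpha=-\tau'$ is real, and hence constant by~\eqref{real}.
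Then \eqref{B} makes every value proportional to $d_1\psi+d_0$, contrary to our assumption.
So $d_1=0$ and $F_\psi=g-id_0$. As $F$ is nonlinear, $g$ is not constant.
The left side of~\eqref{B} is now independent of $\psi$, so $\Im\alpha=0$.
By~\eqref{real}, $\tau''=0$ and $\alpha=\alpha(t)$, and \eqref{A}, \eqref{B} reduce to
\begin{equation}\label{AB}
(\alpha u+\Re\beta)\,g_u+\tau'g=0,\qquad \alpha'=d_0\tau' .
\end{equation}

At least one of $p,q$ has $\alpha\ne0$, and a real shift of $\psi$ makes $\Re\beta=0$ for this value.
Then $ug_u=(\gamma-1)g$ for some real $\gamma$, and $\gamma\ne1$ because $g$ is not constant.
So $g$ is locally a nonzero multiple of $|u|^{\gamma-1}$.
(If $U$ meets the line $u=0$, smoothness forces $g=Cu^{\gamma-1}$ with $\gamma-1$ a positive integer,
so $g$ cannot vanish on one side only.)
Substituting this into~\eqref{AB}, we find that every symmetry satisfies
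\[
\Re\beta=0,\qquad \tau'=(1-\gamma)\alpha .
\]
Thus $\alpha$ is constant and $S\subset\R\psi+\R i$. A symmetry with $\alpha\ne0$ now gives $d_0=0$ in~\eqref{AB}.

We have shown that $F_v=0$ and $F_u=2g$.
After an additive constant is removed by~\eqref{T1}, $F=\sigma|u|^\gamma$ if $\gamma\ne0$, and $F=\sigma\ln|u|$ if $\gamma=0$.
Equations \eqref{A} and~\eqref{B} are unchanged by this step.
For $\eta=\alpha\psi+i\theta$ with $\theta$ real, condition~\eqref{cc} reads
\[
L(i\theta)=-\alpha(uF_u-\gamma F).
\]
The right side is $0$ in the first case and $-\alpha\sigma$ in the second.
By the observation following~\eqref{T1}, we obtain rows 2.3 and 2.4.

\step{Completion of the proof of Theorem~\ref{main}.}
We have seen that $\dim S\leqslant2$ for every nonlinear $F$,
and that the equation reduces to Table~1 if $\dim S=1$ and to Table~2 if $\dim S=2$.
For each nonlinear row we have found exactly those symmetries whose values lie in a certain real subspace $S_0\subset W$.
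The values of the listed operators span $S_0$, which is a line in Table~1 and a plane in Table~2.
So $S=S_0$, and the listed algebra is maximal, unless a row of Table~1 has $\dim S=2$ or a linear $F$.
This proves (i) and (ii).
The alternatives that separate the rows in the proof are mutually exclusive and are preserved by~\eqref{equiv}, which gives (iii).
\qed

\step{Proof of Theorem~\ref{sub}.}
A constant $f$ reduces to item~5.
Otherwise $F=f(\rho)\psi$ is nonlinear, and it admits $M$ and $G_a$ by row 1.4, so $i\psi\in S$.
In the nonproportional case every $\alpha$ is real. Hence the values are proportional, with $p=\psi$, $H=f$ and $H_\varphi=0$.
If $\dim S=1$, then $\Amax=\mathfrak g$.
If $\dim S=2$, then either $\ell\ne0$ and $\gamma_2=0$, or $\ell=0$ and $\delta_3=\delta_4=0$.
These are rows 2.7, 2.8, 2.11 and 2.12, that is, items 1--4.
For $f=\rho+\rho^2$, which is neither a power nor a logarithm plus a constant, we get $\Amax=\mathfrak g$.
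So $\mathfrak g$ is the kernel.

It remains to distinguish the items, and it suffices to show that their algebras are not isomorphic.
Dimension distinguishes items 2 and 5 from each other and from the rest.
In items 1, 3 and 4, let $Y$ be the additional operator, and let $\mathfrak g'=[\mathfrak g,\mathfrak g]$.
Note that $\p_a,M\in\mathfrak g'$ and $\p_t\notin\mathfrak g'$. The derived algebras in these items are, respectively,
\[
\mathfrak g'+\langle\p_t,G_a\rangle,\qquad \mathfrak g'+\langle Y\rangle,\qquad \mathfrak g' .
\]
The last has smaller dimension than the other two.
The centre of the first is $\langle M\rangle$, because only multiples of $M$ in $\mathfrak g$ commute with all $\p_a$ and $G_a$.
The centre of the second contains both $M$ and $Y$.
\qed

\medskip
We close with a remark on Lemma~2 of~\cite{NP}, which asserts that three independent equations of the frozen form force $F$ to be linear.
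As worded it needs a qualification, since $F=\psi^2$ satisfies
\[
F_u=2\psi,\qquad F_v=2i\psi,\qquad uF_u+vF_v=2F .
\]
The classification is not affected.
The first two equations do not come from symmetries, and the proof above deals with this function in the step $d_1\ne0$.

\end{document}
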